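\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{rk}[definition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A Delorme--Guichardet theorem for \'etale groupoids \& applications to geometric property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise topological property (T) of an \'etale groupoid in terms of fixed points of affine actions on Hilbert bundles, which answers a question of C. Dell'Aiera and R. Willett. Property (T) holds if and only if such actions have square integrable fixed sections over every invariant probability measure, and almost invariant measures are norm close to invariant ones. The second condition cannot be removed, even when every quasi-invariant measure has measured property (T). Vanishing of the first cohomology of all representations turns out to be strictly stronger than property (T), and we characterise it by a sum of squares. As a consequence, Ozawa's characterisation of property (T) fails for geometric property (T). We also prove that property (T) is Morita invariant, which was known for ample groupoids.
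\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $G$ be a locally compact Hausdorff \'etale groupoid whose unit space $X$ is compact. For $f\in C_c(G)$, define $\Psi(f)\in C(X)$ by
\[\Psi(f)(x)=\sum_{r(g)=x}f(g).\]
A vector $\xi$ in a representation $\pi$ of $C_c(G)$ is called \emph{constant} if $\pi(f)\xi=\pi(\Psi(f))\xi$ for all $f$. Following C. Dell'Aiera and R. Willett \cite{DW}, $G$ has \emph{(topological) property (T)} if there are a compact set $K\subseteq G$ and $\delta>0$ such that, in every representation, every unit vector $\xi$ orthogonal to the constant vectors satisfies
\[\|\pi(f)\xi-\pi(\Psi(f))\xi\|\geq\delta\]
for some $f$ supported in $K$ with $\Psi(|f|)\leq 1$ and $\Psi(|f^*|)\leq 1$. This is:
\begin{itemize}
\item[$\bullet$] Kazhdan's property (T) when $G$ is a discrete group,
\item[$\bullet$] the geometric property (T) of R. Willett and G. Yu \cite{WY} when $G$ is a coarse groupoid.
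\end{itemize}
For groups, much of the theory rests on the following result.

\begin{thm}[P. Delorme \cite{De}, A. Guichardet \cite{Gu}]
A countable group has property (T) if and only if each of its affine isometric actions on a Hilbert space has a fixed point.
\end{thm}

It is asked in \cite{DW} whether property (T) for a groupoid yields an analogous fixed point property for affine actions on bundles of Hilbert spaces. Some restriction is needed. A groupoid with no invariant probability measure has property (T), and it can be amenable, in which case it acts properly on a Hilbert bundle \cite{Tu}. Once an ergodic measure is fixed, there is a measured property (T), and its relation to measurable fixed points is known from the work of R. Zimmer \cite{Zi} and C. Anantharaman-Delaroche \cite{An}. The two notions are compared in \cite{DW}. V. Alekseev and S. Drigalla \cite{AD} ask whether the measured property, assumed for all quasi-invariant measures, implies the topological one. For metric spaces, a coarse fixed point property has been studied by L. Guo and Q. Wang \cite{GW}.\\

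Our main result identifies what the measured theory misses. Say that $G$ has \emph{stable invariant measures} if almost invariant probability measures on $X$ are close in norm to invariant ones (definition \ref{stable}).

\begin{thm}\label{main}
If $G$ is $\sigma$-compact, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ has property (T).
\item[(ii)] $G$ has stable invariant measures, and $H^1(G,\pi)=0$ whenever the spectral measures of $\pi$ are absolutely continuous with respect to an invariant probability measure.
\end{enumerate}
If $G$ is second countable, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $G$ has stable invariant measures and, for every invariant probability measure $\mu$, every square integrable affine action of $G$ on a Hilbert bundle over $(X,\mu)$ has a square integrable fixed section.
\end{enumerate}
\end{thm}

For a continuous affine action, we obtain a single fixed section that works for all invariant measures, with a uniform bound (theorem \ref{continuous}). We then show that theorem \ref{main} is sharp in two ways.
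\begin{itemize}
\item[$\bullet$] Stability cannot be dropped. There is a compactly generated groupoid without property (T) which has the fixed point property of (iii), and has measured property (T) for every quasi-invariant measure (theorem \ref{chain}). So the question of \cite{AD} has a negative answer.
\item[$\bullet$] The restriction on $\pi$ cannot be dropped. For compactly generated $G$, vanishing of $H^1(G,\pi)$ for all $\pi$ is equivalent to $\Delta^2-\varepsilon\Delta$ being a sum of squares of elements of $\ker\Psi$, where $\Delta$ is a Laplacian (theorem \ref{sos}). This extends theorems of Y. Shalom \cite{Sh} and N. Ozawa \cite{Oz}. The condition fails for a minimal, principal, uniquely ergodic groupoid with property (T) (theorem \ref{minimal}).
\end{itemize}
It is also asked in \cite{AD} whether sums of squares characterise geometric property (T). Theorem \ref{graphs} gives an expander with geometric property (T) whose Laplacian has no certificate of Ozawa's form. Finally, Morita invariance of property (T), left open in \cite{DW}, was proved for ample groupoids by X. Qiang, R. Liu and C. Hou \cite{QLH}. We prove it for all \'etale groupoids with compact unit space (theorem \ref{morita}).\\

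The proofs of the positive results use the classical tools for groups: Schoenberg's theorem and sums of coboundaries \cite{BHV}, and Ozawa's order unit. Section 2 attaches to each cocycle a measure on $G$, which makes these tools available. Section 3 contains the fixed point theorems, section 4 treats sums of squares, and section 5 treats Morita equivalence. Section 6 is about geometric property (T).

\subsection{Preliminaries on groupoids}

All groupoids are locally compact, Hausdorff and \'etale, with compact unit space. Measures are Radon measures.

\subsubsection{Representations}

Write $G^x=r^{-1}(x)$ and $A=C_c(G)$. Products in $A$ are convolution products, and $C(X)$ is a unital subalgebra. A function is \emph{elementary} if it belongs to $C_c(U)$ for some open bisection $U$. Elementary functions span $A$. A \emph{representation} is a unital $*$-homomorphism $\pi:A\to\mathcal L(H)$, and $H^\pi$ is its space of constant vectors. We write $\|f\|$ for the norm of $f$ in $C^*_{max}(G)$.

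If $f=\varphi_1+\dots+\varphi_n$, then
\begin{equation}\label{cs}
n\sum_j\varphi_j^*\varphi_j-f^*f=\sum_{j<k}(\varphi_j-\varphi_k)^*(\varphi_j-\varphi_k).
\end{equation}
When $\varphi$ is elementary, $\varphi^*\varphi\in C(X)$. Hence for each $f\in A$ there is $C>0$ such that $C-f^*f$ is a finite sum $\sum t_j^*t_j$ in $A$. For this reason the GNS constructions below produce bounded operators.

The identity
\begin{equation}\label{psi}
\Psi(fh)=\Psi(f\Psi(h))\qquad(f,h\in A)
\end{equation}
shows that $I=\ker\Psi$ is a left ideal. A vector is constant exactly when $\pi(I)$ annihilates it.

\begin{lem}\label{family}
$G$ has property (T) if and only if there are $d_1,\dots,d_n\in I$ such that
\begin{equation}\label{kaz}
\dist(\xi,H^\pi)^2\leq\sum_i\|\pi(d_i)\xi\|^2
\end{equation}
for every representation $\pi$ and every vector $\xi$. The $d_i$ can be chosen real valued.
\end{lem}

\begin{proof}
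Let $K$ and $\delta$ witness property (T). Choose elementary $\varphi_1,\dots,\varphi_n\geq0$ with sum $1$ on $K$. By Tietze's theorem, any $f$ supported in $K$ can be written $\sum a_i\varphi_i$, with $a_i\in C(X)$ and $\|a_i\|_\infty\leq\|f\|_\infty$. Then $f-\Psi(f)=\sum a_i(\varphi_i-\Psi(\varphi_i))$, so \eqref{kaz} holds with $d_i=\sqrt n\,\delta^{-1}(\varphi_i-\Psi(\varphi_i))$. For the converse, take $K=\bigcup\supp d_i$ and use suitable multiples of the $d_i$ as test functions.
\end{proof}

We call such a family $(d_i)$ a \emph{Kazhdan family}.

\subsubsection{Measures}

A measure $\mu$ on $X$ gives two measures on $G$:
\[r^*\mu(f)=\int_X\sum_{r(g)=x}f(g)\,d\mu(x),\qquad s^*\mu(f)=\int_X\sum_{s(g)=x}f(g)\,d\mu(x).\]
It is \emph{invariant} if they agree, and we then denote both by $\nu$. In that case, for $f\in A$ and a locally $\nu$-integrable Borel function $F$,
\begin{equation}\label{kernel}
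\int_G(f^*f)(k)F(k)\,d\nu(k)=\int_X\sum_{g,h\in G^x}f(g)\overline{f(h)}F(h^{-1}g)\,d\mu(x).
\end{equation}
Indeed, the two sides integrate the function $h\mapsto\overline{f(h)}\sum_{g\in G^{r(h)}}f(g)F(h^{-1}g)$ against $s^*\mu$ and $r^*\mu$ respectively.

The \emph{spectral measure} of a vector $\xi$ is given by $\mu_\xi(a)=\langle\pi(a)\xi,\xi\rangle$ for $a\in C(X)$. Comparing both terms below with $\langle\pi(f)\xi,\xi\rangle$ gives, for a unit vector $\xi$,
\begin{equation}\label{defect}
|r^*\mu_\xi(f)-s^*\mu_\xi(f)|\leq\|\pi(f-\Psi(f))\xi\|+\|\pi(f^*-\Psi(f^*))\xi\|.
\end{equation}
In particular, constant vectors have invariant spectral measures. We say that $\pi$ is \emph{$\mu$-continuous} if $\mu_\xi\ll\mu$ for all $\xi$.

\begin{definition}\label{stable}
A sequence $(\mu_n)$ of probability measures on $X$ is \emph{almost invariant} if the total variation $|r^*\mu_n-s^*\mu_n|(K)$ tends to $0$ for every compact $K\subseteq G$. The groupoid has \emph{stable invariant measures} if, for every such sequence, there are invariant probability measures $\mu_n'$ with $\|\mu_n-\mu_n'\|\to0$.
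\end{definition}

\subsubsection{Cocycles and affine actions}

\begin{definition}
A \emph{cocycle} for $\pi$ is a linear map $c:I\to H$ such that $c(hf)=\pi(h)c(f)$ for $h\in A$ and $f\in I$. The \emph{coboundary} of $\xi\in H$ is the cocycle $\partial\xi(f)=\pi(f)\xi$. We write $Z^1(G,\pi)$ for the space of cocycles, and $H^1(G,\pi)=Z^1(G,\pi)/\partial H$.
\end{definition}

For a group, $g\mapsto c(g-1)$ is a cocycle in the usual sense, and $H^1$ is the usual cohomology.

Let $G$ be second countable and $\mu$ an invariant probability measure. An \emph{affine action} on a Hilbert bundle over $(X,\mu)$ consists of a measurable field $(H_x)$ of separable Hilbert spaces and a measurable family of maps
\[\alpha(g):H_{s(g)}\to H_{r(g)},\qquad\alpha(g)v=L(g)v+b(g),\]
with $L(g)$ unitary and $\alpha(gh)=\alpha(g)\alpha(h)$. Invariant null sets may be discarded. We say that:
\begin{itemize}
\item[$\bullet$] the action is \emph{square integrable} if $\int_K\|b\|^2d\nu<\infty$ for every compact $K\subseteq G$,
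\item[$\bullet$] a section $\eta$ is \emph{fixed} if $\alpha(g)\eta(s(g))=\eta(r(g))$ for $\nu$-almost every $g$.
\end{itemize}
For a square integrable action, the formulas
\begin{equation}\label{integrated}
(\pi(f)\xi)(x)=\sum_{g\in G^x}f(g)L(g)\xi(s(g)),\qquad c(f)(x)=\sum_{g\in G^x}f(g)b(g)
\end{equation}
define a $\mu$-continuous representation on the $L^2$ sections, and a cocycle for it. If $\varphi$ is supported in a bisection containing $g$, and $f=\varphi-\Psi(\varphi)$, then
\begin{equation}\label{fixed}
(\pi(f)\eta+c(f))(r(g))=\varphi(g)\big(\alpha(g)\eta(s(g))-\eta(r(g))\big).
\end{equation}
So an $L^2$ section $\eta$ is fixed if and only if $c=-\partial\eta$.

\subsection{Coarse geometry}

Let $Y$ be a graph of bounded degree, with distinct components at infinite distance. Its coarse groupoid $G(Y)$ \cite{STY} is \'etale and compactly generated, with unit space $\beta Y$. The algebra $C_c(G(Y))$ is the algebra $\C_u[Y]$ of matrices $(T_{xy})$ with bounded entries and finite propagation, and $\Psi(T)(x)=\sum_yT_{xy}$. The graph $Y$ has geometric property (T) if and only if $G(Y)$ has property (T) \cite{DW}. This groupoid is not second countable when $Y$ is infinite, which is why we work with $\sigma$-compact groupoids.

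%%%%%%%%%%%%%%%%%%%%%%%%
\section{The energy measure of a cocycle}

For a group, a cocycle $b$ gives the function $\|b(g)\|^2$, which is conditionally of negative type. For a groupoid we get a measure instead.

\begin{prop}\label{energy}
Let $c$ be a cocycle for $\pi$. There is a positive measure $\sigma$ on $G$, invariant under inversion and vanishing on $X$, such that
\[2\|c(f)\|^2=-\sigma(f^*f)\quad\text{for every real valued }f\in I.\]
If $\pi$ is $\mu$-continuous, then $\sigma\ll r^*\mu$ on every compact set.
\end{prop}

\begin{proof}
Put $\beta(f)=c(f-\Psi(f))$ for $f\in A$. Then $\beta(af)=\pi(a)\beta(f)$ and $\beta(a)=0$ for $a\in C(X)$.

Let $U$ be an open bisection and $\varphi\in C_c(U)$. Choose $u\in C_c(U)$ equal to $1$ on $\supp\varphi$, and set $\sigma(\varphi)=\mu_{\beta(u)}(\Psi(\varphi))$. If $\varphi\geq0$, its pointwise square root satisfies $\sqrt\varphi=\Psi(\sqrt\varphi)u$, so
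\[\sigma(\varphi)=\|\beta(\sqrt\varphi)\|^2.\]
Thus $\sigma(\varphi)$ depends neither on $u$ nor on $U$. These positive functionals glue to a measure $\sigma$ on $G$, which vanishes on $X$. Locally $\sigma$ is the pull-back of a spectral measure by $r$, which gives the last assertion.

We claim that, for real valued $\varphi,\varphi'\in A$,
\begin{equation}\label{polar}
2\,\mathrm{Re}\langle\beta(\varphi),\beta(\varphi')\rangle=\sigma(\Psi(\varphi')\varphi)+\sigma(\Psi(\varphi)\varphi')-\sigma(\varphi'^*\varphi).
\end{equation}
By bilinearity, we may assume that $\varphi,\varphi'\geq0$ are supported in open bisections $U,U'$. Let $\chi=\sqrt\varphi$, $\chi'=\sqrt{\varphi'}$, $a=\Psi(\chi)$ and $a'=\Psi(\chi')$. Since $\varphi=a\chi$ and $\varphi'=a'\chi'$,
\[\langle\beta(\varphi),\beta(\varphi')\rangle=\langle\beta(a'\chi),\beta(a\chi')\rangle.\]
The two vectors on the right have squared norms $\sigma(\Psi(\varphi')\varphi)$ and $\sigma(\Psi(\varphi)\varphi')$. Their difference is $c(h)$, where $h=a'\chi-a\chi'\in I$. It remains to see that $\|c(h)\|^2=\sigma(\varphi'^*\varphi)$.

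Choose $u\in C_c(U')$ equal to $1$ on $\supp\chi'$. Then $uu^*h=h$, so $\|c(u^*h)\|=\|c(h)\|$. Moreover $u^*h=\chi'^*\chi-u^*a\chi'$, and the second term lies in $C(X)$. As $u^*h\in I$, we get $c(u^*h)=\beta(\chi'^*\chi)$. The function $\chi'^*\chi$ is elementary and is the pointwise square root of $\varphi'^*\varphi$. This proves \eqref{polar}.

Taking $\varphi=1$ in \eqref{polar} gives $\sigma(\varphi')=\sigma(\varphi'^*)$. Taking $\varphi=\varphi'=f\in I$ gives the stated formula.
\end{proof}

\begin{lem}\label{negative}
Suppose that $G$ is $\sigma$-compact, that $\mu$ is an invariant probability measure and that $\pi$ is $\mu$-continuous. Then $\sigma=\psi\nu$ for a Borel function $\psi\geq0$ vanishing on $X$ such that, for $\mu$-almost every $x$, the kernel $(g,h)\mapsto\psi(h^{-1}g)$ is conditionally of negative type on $G^x$.
\end{lem}

\begin{proof}
The Radon--Nikodym theorem provides a locally integrable density $\psi$. We can take it finite, invariant under inversion and zero on $X$.

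Fix a countable cover of $G$ by open bisections. Let $U_1,\dots,U_n$ belong to it, and let $\lambda\in\Q^n$ have sum zero. For $x\in O=\bigcap r(U_j)$, let $g_j(x)$ be the arrow of $U_j$ with range $x$, and put
\[F(x)=\sum_{j,k}\lambda_j\lambda_k\,\psi\big(g_k(x)^{-1}g_j(x)\big).\]
For real valued $a\in C_c(O)$, the function $f=\sum_j\lambda_j(a\circ r)1_{U_j}$ is in $I$. By \eqref{kernel} and proposition \ref{energy}, $\int a^2F\,d\mu=\sigma(f^*f)\leq0$. Hence $F\leq0$ almost everywhere on $O$. There are only countably many choices of $(U_j)$ and $\lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fixed points for \'etale groupoids}

In this section $G$ is $\sigma$-compact.

\subsection{From property (T) to fixed points}

\begin{prop}\label{delorme}
Let $(d_i)$ be a real valued Kazhdan family, $\mu$ an invariant probability measure and $\pi$ a $\mu$-continuous representation. Every cocycle $c$ for $\pi$ is of the form $\partial\zeta$, with $\zeta\perp H^\pi$ and $\|\zeta\|^2\leq\sum_i\|c(d_i)\|^2$.
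\end{prop}

\begin{proof}
Let $\psi$ be as in lemma \ref{negative}. For $t>0$, put $\omega_t(f)=\int f(g)e^{-t\psi(g)}d\nu(g)$. By Schoenberg's theorem \cite[Appendix C]{BHV} and \eqref{kernel}, $\omega_t$ is a state on $A$. Let $(\pi_t,\xi_t)$ be its GNS representation. An element $f\in I$ annihilates the constant vectors, so \eqref{kaz} gives
\[\omega_t(f^*f)=\|\pi_t(f)\xi_t\|^2\leq\|f\|^2\sum_i\omega_t(d_i^*d_i).\]
By \eqref{kernel}, $\nu(f^*f)=\int|\Psi(f)|^2d\mu=0$. If $f$ is real valued, dominated convergence yields
\[\frac{\omega_t(f^*f)}{t}=\int(f^*f)\,\frac{e^{-t\psi}-1}{t}\,d\nu\ \xrightarrow[t\to0]{}\ -\sigma(f^*f)=2\|c(f)\|^2.\]
Therefore $\|c(f)\|^2\leq\|f\|^2\sum_i\|c(d_i)\|^2$ for real valued $f\in I$. Pointwise conjugation is an antilinear $*$-automorphism of $A$, hence isometric, and it preserves $I$. So $c$ is bounded on all of $I$.

It follows that $c$ extends to a bounded module map on the closure of $I$ in $C^*_{max}(G)$. This closure is a closed left ideal, so it has a contractive right approximate unit $(e_\lambda)$. If $\zeta$ is a weak cluster point of $(c(e_\lambda))$, then
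\[c(f)=\lim c(fe_\lambda)=\lim\pi(f)c(e_\lambda)=\pi(f)\zeta\qquad(f\in I).\]
Subtract from $\zeta$ its projection on $H^\pi$. The bound on $\|\zeta\|$ is then \eqref{kaz}.
\end{proof}

\begin{prop}\label{measures}
If $G$ has property (T), it has stable invariant measures.
\end{prop}

\begin{proof}
Let $(\mu_n)$ be almost invariant. Since $G$ is covered by countably many open bisections, there is a quasi-invariant probability measure $m$ with $\mu_n\ll m$ for all $n$: take a weighted sum of the translates of the $\mu_n$. Let $\pi$ be the Koopman representation on $L^2(X,m)$. If $\varphi\in C_c(U)$, where $U$ is an open bisection inducing $\theta:s(U)\to r(U)$, it is given by
\[\pi(\varphi)\xi=\Psi(\varphi)\Big(\frac{d\theta_*m}{dm}\Big)^{1/2}\,\xi\circ\theta^{-1}.\]
Let $\xi_n=(d\mu_n/dm)^{1/2}$. From $(\sqrt p-\sqrt q)^2\leq|p-q|$ we get
\[\|\pi(\varphi-\Psi(\varphi))\xi_n\|^2\leq\int_X|\Psi(\varphi)|^2\,d|\theta_*\mu_n-\mu_n|=\int_G|\varphi|^2\,d|s^*\mu_n-r^*\mu_n|\longrightarrow0.\]
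So $\pi(d)\xi_n\to0$ for every $d\in I$. By \eqref{kaz}, there are constant unit vectors $\zeta_n$ with $\|\xi_n-\zeta_n\|\to0$. The measures $\mu_{\zeta_n}$ are invariant, and $\|\mu_n-\mu_{\zeta_n}\|\leq2\|\xi_n-\zeta_n\|$.
\end{proof}

\subsection{From fixed points to property (T)}

\begin{proof}[Proof of theorem \ref{main}]
Propositions \ref{delorme} and \ref{measures} show that (i) implies (ii), and \eqref{fixed} shows that (ii) implies (iii). Assume now that $G$ has stable invariant measures but not property (T). We contradict the second half of (ii), and of (iii).

Let $(K_n)$ be an exhaustion of $G$ by symmetric compact sets, each contained in the interior of the next. There are representations $(H_n,\pi_n)$ and unit vectors $\xi_n\perp H_n^{\pi_n}$ such that
\begin{equation}\label{small}
\|\pi_n(f-\Psi(f))\xi_n\|\leq2^{-n}\|f\|_\infty\quad\text{whenever }\supp f\subseteq K_n.
\end{equation}
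By \eqref{defect}, the sequence $(\mu_{\xi_n})$ is almost invariant. Choose invariant probability measures $\mu_n'$ with $\|\mu_{\xi_n}-\mu_n'\|\to0$.

Let $H_n'\subseteq H_n$ be the closed subspace of vectors whose spectral measure is absolutely continuous with respect to $\mu_n'$. It is a subrepresentation. Indeed, with the notation of the previous proof, the spectral measure of $\pi_n(\varphi)\xi$ is $|\Psi(\varphi)|^2\theta_*\mu_\xi$, and $\mu_n'$ is invariant. Let $\xi_n'$ be the projection of $\xi_n$ on $H_n'$. It is orthogonal to the constant vectors and satisfies \eqref{small}. Moreover $\|\xi_n-\xi_n'\|^2$ is the mass of the part of $\mu_{\xi_n}$ singular to $\mu_n'$. Hence $\|\xi_n'\|\to1$.

The measure $\mu=\sum_{n\geq1}2^{-n}\mu_n'$ is invariant, and the representation $\pi$ on $\bigoplus H_n'$ is $\mu$-continuous. By \eqref{small},
\[c(f)=\big(\pi_n(f)\xi_n'\big)_n\qquad(f\in I)\]
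is a cocycle for $\pi$. Suppose $c=\partial\zeta$ with $\zeta=(\zeta_n)$. Then each $\zeta_n-\xi_n'$ is constant, so $\|\zeta_n\|\geq\|\xi_n'\|$. This is impossible for a square summable sequence, and (ii) fails.

Let $G$ be second countable. Replace $H_n'$ by the separable subrepresentation generated by $\xi_n'$. By Renault's disintegration theorem \cite{Re}, every separable representation is the integrated form of a unitary action on a Hilbert bundle over a quasi-invariant measure in its maximal spectral class. Here that measure is absolutely continuous with respect to $\mu$, so it is equivalent to the restriction of $\mu$ to an invariant Borel set. Adding zero fibres, we may assume that $H_n'$ is given by \eqref{integrated}, for a unitary action $L_n$ over $(X,\mu)$. Put
\[b(g)=\big(L_n(g)\xi_n'(s(g))-\xi_n'(r(g))\big)_n.\]
For elementary $\varphi$ we have $\int|\varphi|^2\|b\|^2d\nu=\|c(\varphi-\Psi(\varphi))\|^2<\infty$. So $\bigoplus L_n$ and $b$ define a square integrable affine action, with associated cocycle $c$. As $c$ is not a coboundary, (iii) fails.
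\end{proof}

\subsection{Continuous actions}

A \emph{continuous affine action} is given by a continuous field $(H_x)_{x\in X}$ of Hilbert spaces and by maps $\alpha(g)=L(g)+b(g)$ as before, defined for all $g$ and jointly continuous. It is \emph{proper} if the sets $\{g:\|b(g)\|\leq R\}$ are compact.

\begin{thm}\label{continuous}
Let $G$ have property (T) and let $\alpha$ be a continuous affine action. There are continuous sections $\eta_n$, an invariant Borel set $X_0\subseteq X$ and $C>0$ such that:
\begin{itemize}
\item[$\bullet$] $\eta_n$ converges pointwise on $X_0$ to a section $\eta$, and $\alpha(g)\eta(s(g))=\eta(r(g))$ for all $g\in G|_{X_0}$,
\item[$\bullet$] every invariant probability measure $\mu$ satisfies $\mu(X_0)=1$ and $\int\|\eta\|^2d\mu\leq C$.
\end{itemize}
\end{thm}

\begin{proof}
The formulas \eqref{integrated} make the space of continuous sections an $A$-module, in which $c$ takes its values. Let $(d_i)$ be a real valued Kazhdan family, $\Delta=\sum d_i^*d_i\in I$ and $t=(1+\|\Delta\|)^{-1}$. Define
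\[\eta_0=0,\qquad\eta_{n+1}=\eta_n-t\big(\pi(\Delta)\eta_n+c(\Delta)\big),\]
and choose $C>\sup_x\sum_i\|c(d_i)(x)\|^2$. Let $X_0$ be the union of the orbits on which $\eta_n$ converges pointwise to a fixed section. It is a Borel set, because $G$ is covered by countably many open bisections.

Let $\mu$ be an invariant probability measure. Completing the continuous sections in $L^2(\mu)$ gives a $\mu$-continuous representation $(H,\pi)$. By proposition \ref{delorme}, $c=-\partial\eta_\mu$ with $\eta_\mu\perp H^\pi$ and $\|\eta_\mu\|^2\leq C$. Thus $\eta_n-\eta_\mu=-(1-t\pi(\Delta))^n\eta_\mu$. By \eqref{kaz}, $\pi(\Delta)\geq1$ on $(H^\pi)^\perp$, so
\[\|\eta_n-\eta_\mu\|\leq(1-t)^n\sqrt C.\]
These norms are summable. Hence $\eta_n(x)$ converges for $\mu$-almost every $x$. By \eqref{fixed}, $\alpha(g)\eta_n(s(g))-\eta_n(r(g))$ tends to $0$ for $\nu$-almost every $g$. The saturation of a $\mu$-null set is null, so $\mu(X_0)=1$. Fatou's lemma gives the bound.
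\end{proof}

The uniform constant yields a quantitative form of the incompatibility between property (T) and a-T-menability (compare \cite{WY,DW}).

\begin{cor}
If $G$ has property (T) and a proper continuous affine action, there is $N$ such that every invariant probability measure is carried by $\{x:|G^x|\leq N\}$.
\end{cor}

\begin{proof}
Let $B=\{x\in X_0:\|\eta(x)\|^2\leq2C\}$. Arrows with both ends in $B$ lie in the compact set $\{\|b\|^2\leq8C\}$, which meets each $G^x$ in at most $M$ points, for some $M$. The function $n(x)=|G^x\cap s^{-1}(B)|$ is constant on orbits, so $n\leq M$ everywhere. Every invariant probability measure $\mu$ therefore satisfies
\[\mu(B)\geq\tfrac12\qquad\text{and}\qquad\int_B|G^x|\,d\mu(x)=\int_Xn\,d\mu\leq M.\]
So no invariant probability measure is carried by the invariant open set $\{|G^x|>2M\}$. By restriction and normalisation, none gives it positive mass. Take $N=2M$.
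\end{proof}

\begin{rk}
The proof that (iii) implies (i) uses measurable actions. We do not claim that continuous actions suffice in that direction.
\end{rk}

\subsection{Stability is not automatic}\label{notation}

For the rest of the article, fix an infinite residually finite group $\Gamma$ with property (T), for instance $SL(3,\Z)$. Fix a finite symmetric generating set $S$, and a strictly decreasing sequence $(\Gamma_n)_{n\geq1}$ of proper normal subgroups of finite index with trivial intersection. Choose points $a_n\neq b_n$ in $\Gamma/\Gamma_n$ whose distance in the Cayley graph tends to infinity. Let
\[Y=\bigsqcup_n\Gamma/\Gamma_n,\qquad\Omega=\Gamma a_\infty\sqcup\Gamma b_\infty,\]
where $\Omega$ consists of two free $\Gamma$-orbits.

A measured groupoid has measured property (T) if every unitary action on a Hilbert bundle that almost has invariant unit sections has an invariant unit section \cite[Definition 4.3]{An}.

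\begin{thm}\label{chain}
There is a second countable, compactly generated groupoid $G$ such that:
\begin{itemize}
\item[$\bullet$] $G$ has measured property (T) for every quasi-invariant measure,
\item[$\bullet$] $G$ has a unique invariant probability measure, and every affine action over it has a square integrable fixed section,
\item[$\bullet$] $G$ does not have property (T).
\end{itemize}
\end{thm}

\begin{proof}
Topologise $W=Y\sqcup\Omega$ as follows. Points of $Y$ are isolated. For $\gamma\in\Gamma$ and $z\in\{a,b\}$, the sets $\{\gamma z_n:N\leq n\leq\infty\}$ form a basis of neighbourhoods of $\gamma z_\infty$. If $(\gamma,z)\neq(\gamma',z')$, then $\gamma z_n\neq\gamma'z_n'$ for large $n$. So $W$ is locally compact and Hausdorff. Let $X=W\cup\{*\}$ be its one-point compactification, on which $\Gamma$ acts.

Let $\tau$ be the involution of $X$ that exchanges $b_n$ with $a_{n+1}$ for $n\geq1$, exchanges $b_\infty$ with $a_\infty$, and fixes the other points. It is a homeomorphism. Let $G$ be the groupoid of germs of the finitely generated group $\Lambda=\langle\Gamma,\tau\rangle$.

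Near a point $\gamma z_\infty$, each $w\in\Lambda$ has the form $\gamma z_n\mapsto\gamma'z'_{n+k}$. Here $k=0$ if $z=z'$, $k=1$ if $(z,z')=(b,a)$, and $k=-1$ if $(z,z')=(a,b)$. This is clear for generators, and it is preserved by composition. So $w$ has trivial germ at each of its fixed points in $W$. Near $*$, $w$ agrees with some $\gamma\in\Gamma$, and a non-trivial $\gamma$ fixes only finitely many points of $W$. It follows that the set where $w$ has trivial germ is closed, so $G$ is Hausdorff.

There are three orbits, $Y$, $\Omega$ and $\{*\}$, with isotropy groups $1$, $1$ and $\Gamma$. Over an orbit with trivial isotropy, any unit vector extends to an invariant unit section. Over $*$, we can use property (T) of $\Gamma$. This proves the first point. The only invariant probability measure is $\delta_*$, so the second point is Delorme's theorem for $\Gamma$.

Let $\mu_n$ be the uniform probability measure on $\Gamma/\Gamma_n$. It is $\Gamma$-invariant and $\|\tau_*\mu_n-\mu_n\|\leq4/[\Gamma:\Gamma_n]$. So $(\mu_n)$ is almost invariant, while $\|\mu_n-\delta_*\|=2$. By proposition \ref{measures}, $G$ does not have property (T).
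\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology and sums of squares}

In this section $G$ is compactly generated: every arrow is a product of elements of a fixed symmetric compact set $K$.

\subsection{Vanishing for all representations}

\begin{lem}
The left ideal $I$ is generated by finitely many real valued functions.
\end{lem}

\begin{proof}
Choose elementary $\varphi_1,\dots,\varphi_n\geq0$ such that the sets $V_i=\{\varphi_i>0\}$ cover $K$. The bisections $V_{i_1}\cdots V_{i_k}$ cover $G$, and a function compactly supported in one of them has the form $a\varphi_{i_1}\cdots\varphi_{i_k}$ with $a\in C(X)$. So $C(X)$ and the $\varphi_i$ generate the algebra $A$.

Let $I_0\subseteq I$ be the left ideal generated by the $\varphi_i-\Psi(\varphi_i)$. For $a\in C(X)$ there is $a'\in C(X)$ with $\varphi_ia=a'\varphi_i$, and this element lies in $I_0+C(X)$. Thus $I_0+C(X)$ is a left ideal containing $1$. Hence $A=I_0+C(X)$ and $I=I_0$.
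\end{proof}

Fix real valued generators $d_1,\dots,d_n$ of $I$, and put $\Delta=\sum d_i^*d_i$. The map $c\mapsto(c(d_i))_i$ identifies $Z^1(G,\pi)$ with the space of $(v_i)\in H^n$ such that $\sum\pi(h_i)v_i=0$ whenever $\sum h_id_i=0$. So $Z^1(G,\pi)$ is a Hilbert space, and
\[\|c\|^2=\sum_i\|c(d_i)\|^2,\qquad\partial^*c=c(\Delta).\]

\begin{thm}\label{sos}
The following are equivalent, and they imply property (T).
\begin{enumerate}
\item[(a)] $H^1(G,\pi)=0$ for every representation $\pi$.
\item[(b)] $\partial H$ is dense in $Z^1(G,\pi)$ for every representation $\pi$.
\item[(c)] There are $\varepsilon>0$ and $t_1,\dots,t_m\in I$ such that $\Delta^2-\varepsilon\Delta=\sum_jt_j^*t_j$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b). To deduce (c) from (b) we follow the order unit method of \cite{Oz}. Let $V$ be the self-adjoint part of the linear span of $I^*I$, and let $\Sigma\subseteq V$ be the cone of finite sums $\sum f_j^*f_j$ with $f_j\in I$. By polarisation, $V=\Sigma-\Sigma$. Let $f=\sum h_id_i\in I$. Apply \eqref{cs} to the terms $h_id_i$, and recall that $C-h_i^*h_i$ is a sum of squares for large $C$. This gives $nC\Delta-f^*f\in\Sigma$. So $\Delta$ is an order unit of $(V,\Sigma)$.

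The set $\mathcal S$ of linear forms $\omega$ on $V$ with $\omega(\Sigma)\geq0$ and $\omega(\Delta)=1$ is therefore compact for pointwise convergence. Given $\omega\in\mathcal S$, extend it complex linearly, and let $H$ be the separated completion of $I$ for $\langle f,h\rangle=\omega(h^*f)$. Left multiplication is a representation on $H$, and the canonical map $c:I\to H$ is a cocycle with
\[\|c\|^2=1,\qquad\|\partial^*c\|^2=\omega(\Delta^2).\]
By (b), $\partial^*$ is injective, so $\omega(\Delta^2)>0$. By compactness, there is $\varepsilon>0$ such that $\omega(\Delta^2-\varepsilon\Delta)>0$ for all $\omega\in\mathcal S$. The cone $\Sigma$ has $\Delta$ as an algebraic interior point. If $\Delta^2-\varepsilon\Delta$ were not in $\Sigma$, the Hahn--Banach theorem would give $\omega\in\mathcal S$ with $\omega(\Delta^2-\varepsilon\Delta)\leq0$. This proves (c).

Assume (c). Taking real parts, we may replace each $t_j$ by its real and imaginary parts, so that all $t_j$ are real valued. Let $c$ be any cocycle, and integrate the identity in (c) against its energy measure. Proposition \ref{energy} gives
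\[\|\partial^*c\|^2-\varepsilon\|c\|^2=\sum_j\|c(t_j)\|^2\geq0.\]
So $\partial^*$ is bounded below and $\partial$ is onto, which is (a).

Finally, (c) shows that the spectrum of $\pi(\Delta)$ avoids $(0,\varepsilon)$. The kernel of $\pi(\Delta)$ is $H^\pi$, so $(\varepsilon^{-1/2}d_i)$ is a Kazhdan family.
\end{proof}

\subsection{A minimal counterexample}

For groups, property (T) implies the conditions of theorem \ref{sos}. For groupoids this fails, even in the presence of an invariant measure of full support.

\begin{thm}\label{minimal}
There is a second countable, compactly generated, minimal, principal groupoid $G$ on the Cantor set, with a unique invariant probability measure, such that $G$ has property (T) and $H^1(G,\ell^2(O))\neq0$ for some orbit $O$.
\end{thm}

\begin{proof}
Let $X=\varprojlim\Gamma/\Gamma_n$, with identity $e$, and let $N_n$ be the closure of $\Gamma_n$. The group $\Gamma$ acts freely and minimally on $X$ by left translations, and Haar measure is its only invariant probability measure. Choose $z\in X\setminus(\Gamma\cup N_1)$, and $\gamma_n\in\Gamma\cap zN_n$. Define
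\[\tau(e)=z,\qquad\tau(x)=\gamma_{n+1}x\quad\text{for }x\in N_n\setminus N_{n+1}.\]
This maps $N_n\setminus N_{n+1}$ onto $zN_n\setminus zN_{n+1}$, so it is a homeomorphism from $N_1$ onto the disjoint set $zN_1$. Extend $\tau$ to an involution of $X$, equal to the identity outside $N_1\cup zN_1$. It preserves Haar measure, and near every point other than $e$ and $z$ it agrees with an element of $\Gamma$. Let $G$ be the groupoid of germs of $\Lambda=\langle\Gamma,\tau\rangle$.

Call the germs of $\tau$ at $e$ and $z$ exceptional. In a product of germs of generators, two consecutive exceptional germs are separated by a germ of an element of $\Gamma$ with both ends in $\{e,z\}$. That element is trivial, since the action is free and $z\notin\Gamma$. So the two exceptional germs cancel, and every arrow can be written with at most one exceptional germ. If one occurs, the arrow joins two different $\Gamma$-orbits. Hence $G$ is principal, and in particular Hausdorff.

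Each $w\in\Lambda$ defines a unitary $u_w\in A$, and $I$ is spanned by the elements $a(u_w-1)$ with $a\in C(X)$. So the constant vectors are the $\Lambda$-invariant ones. Let $\xi$ be a $\Gamma$-invariant vector in a representation $\pi$. Then $\mu_\xi$ is a multiple of Haar measure. Partition $X\setminus\{e,z\}$ into countably many compact open sets $B$, on each of which $\tau$ is an element of $\Gamma$. As $\mu_\xi(\{e,z\})=0$,
\[\pi(u_\tau)\xi=\sum_B\pi(u_\tau1_B)\xi=\sum_B\pi(1_{\tau B})\xi=\xi.\]
So the constant vectors are the $\Gamma$-invariant ones. By property (T) of $\Gamma$, a multiple of $(u_s-1)_{s\in S}$ is a Kazhdan family for $G$.

Consider the orbit $O=\Gamma\sqcup\Gamma z$. The algebra $A$ acts on all functions on $O$ by $(fF)(x)=\sum_{g\in G^x}f(g)F(s(g))$, and this restricts to a representation on $\ell^2(O)$. We have
\[(u_s-1)1_\Gamma=0\quad(s\in S),\qquad(u_\tau-1)1_\Gamma=\delta_z-\delta_e.\]
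These elements generate $I$, so $c(f)=f1_\Gamma$ is a cocycle with values in $\ell^2(O)$. If $c=\partial\zeta$, then $1_\Gamma-\zeta$ is a constant function on $O$. No $\zeta\in\ell^2(O)$ has this property, because $\Gamma$ and $\Gamma z$ are both infinite.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Morita equivalence}

No countability assumption is made in this section.

\begin{prop}\label{clopen}
Let $U\subseteq X$ be a compact open set that meets every orbit. Then $G$ has property (T) if and only if $G|_U$ has property (T).
\end{prop}

\begin{proof}
Let $p=1_U$. Then $C_c(G|_U)=pAp$, and the corresponding left ideal is $I_U=I\cap pAp$. Cover $X$ by the ranges of finitely many open bisections with source in $U$. A partition of unity gives elementary $v_1,\dots,v_m\in Ap$ with $\sum v_jv_j^*=1$.

A representation $(H,\pi)$ of $A$ restricts to a representation $\rho$ of $pAp$ on $E=\pi(p)H$. Every representation $(E,\rho)$ of $pAp$ arises in this way. Indeed, let $f\in A$ act by the matrix $(\rho(v_j^*fv_k))_{j,k}$ on the range $H\subseteq E^m$ of the projection $(\rho(v_j^*v_k))_{j,k}$. Then $\eta\mapsto(\rho(v_j^*p)\eta)_j$ is an equivariant unitary from $E$ onto $\pi(p)H$.

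Put $q=\sum_jv_j\Psi(v_j^*)\in Ap$. By \eqref{psi}, $\Psi(q)=\Psi(\sum v_jv_j^*)=1$. Using \eqref{psi} again,
\[1-q\in I,\qquad p-pq\in I_U,\qquad v_j^*Iq\subseteq I_U.\]
Moreover, for $f\in I$ and $\eta\in E$,
\begin{equation}\label{transfer}
\|\pi(fq)\eta\|^2=\sum_j\|\rho(v_j^*fq)\eta\|^2.
\end{equation}
Hence $\pi(q)E^\rho\subseteq H^\pi$. Since $I_U\subseteq I$, we also have $\pi(p)H^\pi\subseteq E^\rho$. For $\xi\in H$ and $\eta\in E$, it follows that
\begin{align*}
\dist(\xi,H^\pi)&\leq\|\pi(1-q)\xi\|+\|q\|\dist(\pi(p)\xi,E^\rho),\\
\dist(\eta,E^\rho)&\leq\|\rho(p-pq)\eta\|+\dist(\pi(q)\eta,H^\pi).
\end{align*}
By the first inequality, a Kazhdan family for $G|_U$ together with $1-q$ is, after scaling, a Kazhdan family for $G$. By the second inequality and \eqref{transfer}, if $(d_i)$ is a Kazhdan family for $G$, then $p-pq$ and the $v_j^*d_iq$ form, after scaling, a Kazhdan family for $G|_U$.
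\end{proof}

\begin{thm}\label{morita}
Let $G$ and $G'$ be \'etale groupoids with compact unit spaces which are equivalent in the sense of \cite{MRW}. Then $G$ has property (T) if and only if $G'$ has property (T).
\end{thm}

\begin{proof}
Let $Z$ be an equivalence, and let $G\sqcup Z\sqcup Z^{op}\sqcup G'$ be its linking groupoid \cite{SW}. It is \'etale, because the anchor maps of $Z$ are local homeomorphisms. Its unit space is the disjoint union of the two unit spaces. Each of them meets every orbit, and the restrictions are $G$ and $G'$. Apply proposition \ref{clopen} twice.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications to geometric property (T)}

Coarse groupoids of bounded degree graphs are $\sigma$-compact. So the equivalence of (i) and (ii) in theorem \ref{main} is a cohomological characterisation of geometric property (T). We now show that Ozawa's characterisation does not carry over.

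We use the notation of section \ref{notation}. Let $Y_n$ be the Cayley graph of $\Gamma/\Gamma_n$ with one more edge, which joins $a_n$ to $b_n$, and view $Y$ as the disjoint union of the $Y_n$. Modifications of this kind were studied by J. Winkel \cite{Wi}, who showed that geometric property (T) can survive the change of a few edges. We include the short argument that we need.

\begin{thm}\label{graphs}
The expander $Y=\bigsqcup Y_n$ has geometric property (T). If $\Delta$ is its graph Laplacian and $\varepsilon>0$, then $\Delta^2-\varepsilon\Delta$ is not a finite sum $\sum T_j^*T_j$ with $T_j\in\C_u[Y]$.
\end{thm}

\begin{proof}
Let $\tau$ now denote the involution of $Y$ that exchanges $a_n$ and $b_n$ for all $n$. Every element of $\C_u[Y]$ is a finite sum of operators $hu_w$, with $h\in\ell^\infty(Y)$ and $w\in\langle\Gamma,\tau\rangle$. So the operators $d_s=(u_s-1)/\sqrt2$, for $s\in S\cup\{\tau\}$, generate $I$, and $\Delta=\sum d_s^*d_s$.

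For the first assertion it suffices, as in theorem \ref{minimal}, to show that a $\Gamma$-invariant vector $\xi$ is $\tau$-invariant. The projections $p_n=1_{Y_n}$ are central. Since $\Gamma$ is transitive on $Y_n$, we can write $u_\tau p_n=\sum_{y\in Y_n}1_{\{y\}}u_{\gamma_y}$ with $\gamma_y\in\Gamma$. So each $\pi(p_n)\xi$ is $\tau$-invariant. The remainder $\xi'=\xi-\sum_n\pi(p_n)\xi$ defines a finite, finitely additive, $\Gamma$-invariant measure on $Y$ that vanishes on finite sets. The translates of $D=\{a_n,b_n:n\geq1\}$ by distinct elements of $\Gamma$ have finite intersections, so $D$ has measure zero. As $u_\tau-1=(u_\tau-1)1_D$, the vector $\xi'$ is $\tau$-invariant too.

Make $\Omega$ a graph by joining its two Cayley graphs with an edge from $a_\infty$ to $b_\infty$. For each $R$ and all large $n$, the map $\gamma z_\infty\mapsto\gamma z_n$ is an isomorphism between the balls of radius $R$ around $a_\infty$ and $a_n$. Given a free ultrafilter $\mathcal U$, the formula
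\[\rho(T)_{\gamma z_\infty,\gamma'z'_\infty}=\lim_{n\to\mathcal U}T_{\gamma z_n,\gamma'z'_n}\]
therefore defines a representation of $\C_u[Y]$ on $\ell^2(\Omega)$ by matrices of finite propagation. If $T\in I$, the rows of $\rho(T)$ have sum zero. So $c(T)=\rho(T)1_{\Gamma a_\infty}$ is supported within bounded distance of the added edge, and $c$ is a cocycle with values in $\ell^2(\Omega)$. If $c=\partial\zeta$, then $1_{\Gamma a_\infty}-\zeta$ is constant on $\Omega$, which is impossible. Hence $H^1(G(Y),\rho)\neq0$.

Suppose that $\Delta^2-\varepsilon\Delta=\sum T_j^*T_j$. In $\ell^2(Y)$ we have $\Delta1_{Y_n}=0$, so $T_j1_{Y_n}=0$ for all $j$ and $n$. This means that $T_j\in I$. Theorem \ref{sos} then gives $H^1(G(Y),\rho)=0$, a contradiction.
\end{proof}

\end{document}
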